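\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Exact Rabi oscillations between a single state and an arbitrary wavepacket, and their speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong pulse that couples one state to several excited states also Stark-shifts them. Rabi oscillations then lose contrast, and the phase of the excited wavepacket depends on intensity. We prove that pulse shaping removes both distortions exactly, for any number of levels and any target wavepacket, and we determine the cost in time and energy. The set of wavepackets accessible with a given duration, peak field and pulse energy is shown to be convex, so that the quantum speed limit is the threshold of a convex problem. Explicit pulses achieve complete transfer with bounds on duration and energy that are of optimal order and independent of the number of levels. At unlimited intensity we find the speed limit in closed form for a doublet, and to relative order $1/N$ for a uniform ladder of $N$ levels. In any time above this limit, one waveform with variable attenuation produces undistorted oscillations to any prescribed accuracy.
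\end{abstract}

\maketitle

Preparing a chosen superposition of energy eigenstates is a basic step in coherent control, spectroscopy and quantum information processing. When only two levels take part, the area theorem settles the matter \cite{AllenEberly}. A resonant pulse of area $A$ leaves the amplitudes $\cos(A/2)$ and $-i\sin(A/2)$ in the two states, and a $\pi$-pulse transfers all the population.

A femtosecond pulse usually covers several excited levels and creates a wavepacket. In a weak field, each level responds only to its resonant spectral component. In a strong field the ground state is depleted, and each component shifts the levels with which it is not resonant. Zhdanovich, Hepburn and Milner observed Rabi oscillations in this regime, between the ground state of potassium and its $4p$ doublet \cite{ZHM}. They found two defects: the population does not return fully to the ground state, and the wavepacket phase varies with pulse area. In their calculations the defects fade when the pulse is made five times longer.

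Analytic designs for such transfer have relied on approximations. De Araujo, Walmsley and Stroud corrected the weak-field pulse for ground-state depletion in a Rydberg series \cite{Araujo}. Piecewise adiabatic passage \cite{PAP,PAPexp} averages over many periods of the wavepacket and leaves phase errors. Closed formulas exist when the levels are degenerate \cite{Kyoseva} or each transition has its own field \cite{Keck}. An exact inversion is known in a different setting, the shaping of single photons. There one prescribes the output, finds the remaining amplitude from the norm, and divides by it to obtain the drive \cite{Gorshkov,Vasilev,Tissot}. We borrow that idea.

The shortest possible transfer time is known exactly mainly for very small or highly symmetric systems \cite{Khaneja,Hegerfeldt,Johnsson}. For general systems there are upper and lower estimates \cite{Johnsson,Chambrion}. Semidefinite relaxations also give certified bounds \cite{Zhang,Naceur}, but a given relaxation need not be attained by any pulse.

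In this work we show that, for one state coupled to a manifold, the control problem is itself convex, with no relaxation and with limits on the peak field and energy included. To our knowledge this property has not been noted before. It leads to exact Rabi oscillations with any wavepacket, to sharp bounds on their duration and energy, and to a version that needs only one waveform. All results are analytic.

Our model is that of Ref.~\cite{ZHM}, with any number $N$ of excited levels. The ground state $|g\rangle$ has amplitude $b$, and the excited amplitudes form a vector $a\in\mathbb C^N$. The detunings $\Delta_k$ from the carrier are distinct, and $D=\mathrm{diag}(\Delta_k)$. The transition dipoles $\mu_k$ are nonzero and are made positive by a choice of phases. We set $\hbar=1$ and drop only the terms oscillating at optical frequencies. For an integrable complex envelope $\varepsilon(t)$,
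\begin{equation}\label{S}
i\dot a=Da+\varepsilon\, b\,\mu,\qquad i\dot b=\varepsilon^*\ip{\mu}{a},
\end{equation}
with $a(0)=0$ and $b(0)=1$. Inner products are antilinear in the first argument. Every spectral component acts on every level, so all Stark shifts within the model are retained. We write $\gamma$ for the smallest level spacing and $\kappa=\mu_{\max}/\mu_{\min}$.

A wavepacket is a unit vector $w\in\mathbb C^N$. An undistorted Rabi oscillation is the family of final states
\begin{equation}
\Psi_A=\cos(A/2)\,|g\rangle-i\sin(A/2)\,|w\rangle ,
\end{equation}
up to a global phase, with $w$ independent of $A$. Multiplying $\varepsilon$ by a constant $e^{i\chi}$ multiplies $a$ by $e^{i\chi}$ and leaves $b$ unchanged. The phase between the ground state and the wavepacket can therefore be set freely.

Take $u=\varepsilon b$ as the control variable. The excited amplitudes then obey the equation of first-order perturbation theory,
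\begin{equation}\label{L}
i\dot a=Da+u\,\mu,\qquad a(0)=0 .
\end{equation}
Conversely, let $(a,u)$ solve Eq.~(\ref{L}) with $\|a(t)\|<1$ throughout. Define
\begin{equation}\label{inv}
\begin{gathered}
\varepsilon=u/b,\qquad b=re^{i\beta},\qquad r=\sqrt{1-\|a\|^2},\\
\beta(t)=-\int_0^t r^{-2}\,\mathrm{Re}\big(u^*\ip{\mu}{a}\big)\,dt' .
\end{gathered}
\end{equation}
Equation~(\ref{L}) gives $r\dot r=\mathrm{Im}(u^*\ip{\mu}{a})$. Hence $ib^*\dot b=u^*\ip{\mu}{a}$, and $(a,b)$ solves Eq.~(\ref{S}) exactly. The factor $1/r$ compensates for depletion, and $e^{-i\beta}$ compensates for the Stark phase.

We now fix the duration $T$ and impose the limits $|\varepsilon|\le M$ and $\int_0^T|\varepsilon|^2dt\le E$. We call this integral the energy. A limit that is infinite is simply omitted.

\medskip\noindent\textbf{Theorem 1.} \emph{Let at least one of $M,E$ be finite, and let $K$ be the set of vectors $a(T)$ produced by the allowed fields.}

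\emph{(a) $K$ is compact and convex. It consists of the end points of those solutions of Eq.~(\ref{L}) that satisfy $\|a\|\le1$ and}
\begin{equation}\label{C}
\|a\|^2+\frac{|u|^2}{M^2}\le1,\qquad \int_0^T\!\frac{|u|^2\,dt}{1-\|a\|^2}\le E ,
\end{equation}
\emph{with the convention $0/0=0$.}

\emph{(b) If a wavepacket $w$ lies in $K$, every $\Psi_A$ can be produced with the same $T$, $M$ and $E$.}

\emph{(c) For $E=\infty$, the best overlap with $w$ is}
\begin{multline}\label{dual}
\max_{x\in K}|\ip{w}{x}|\\=\inf_{p}\int_0^T\!\sqrt{\|\dot p+iDp\|^2+M^2|\ip{p}{\mu}|^2}\;dt ,
\end{multline}
\emph{where $p$ runs over absolutely continuous paths in $\mathbb C^N$ with $p(T)=w$.}

\medskip\noindent\emph{Proof.} Every allowed field gives a pair obeying Eq.~(\ref{C}), because $|b|^2=1-\|a\|^2$. Conversely, take such a pair and $0<\lambda<1$. Applied to $(\lambda a,\lambda u)$, Eq.~(\ref{inv}) gives a field $\varepsilon_\lambda$ that produces $\lambda a(T)$. It is allowed, since
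\[
|\varepsilon_\lambda|^2=\frac{\lambda^2|u|^2}{1-\lambda^2\|a\|^2}\le\frac{|u|^2}{1-\|a\|^2}.
\]
The allowed fields form a bounded, closed, convex subset of $L^2$, which is weakly compact. If fields converge weakly, the solutions of Eq.~(\ref{S}) are bounded and equicontinuous. Any uniform limit of them satisfies the integral form of Eq.~(\ref{S}) with the limiting field. Thus $K$ is compact, and $a(T)\in K$ follows as $\lambda\to1$.

The first condition in Eq.~(\ref{C}) is convex in $(a,u)$. So is the second, because $|u|^2/y$ is jointly convex and nonincreasing in $y\ge0$, while $y=1-\|a\|^2$ is concave. This proves (a).

The conditions survive multiplication of $(a,u)$ by $-i\sin(A/2)$. The resulting field gives $|b(T)|=|\cos(A/2)|$, and a constant phase factor yields $\Psi_A$. This proves (b).

For (c), any solution of Eq.~(\ref{L}) and any path $p$ satisfy
\begin{equation}\label{id}
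\ip{p(T)}{a(T)}=\int_0^T\!\big[\ip{\dot p+iDp}{a}-iu\ip{p}{\mu}\big]dt .
\end{equation}
The Cauchy--Schwarz inequality gives ``$\le$'' in Eq.~(\ref{dual}). For the converse, put $\Lambda p=(\dot p+iDp,\,M\ip{\mu}{p})$, an element of $L^1([0,T];\mathbb C^{N+1})$. The infimum is the distance from $\Lambda w$, the image of the constant path, to the subspace $\{\Lambda p:p(T)=0\}$. By the Hahn--Banach theorem, some functional of norm at most one vanishes on this subspace and equals the distance at $\Lambda w$.

Represent that functional by bounded functions $(\tilde a,-iu/M)$, with $\|\tilde a\|^2+|u|^2/M^2\le1$. Its value at $\Lambda p$ is the right side of Eq.~(\ref{id}) with $\tilde a$ in place of $a$. Let $a$ solve Eq.~(\ref{L}) with this $u$. Then $\int\ip{\dot p+iDp}{\tilde a-a}dt=0$ whenever $p(T)=0$. For such paths $\dot p+iDp$ is an arbitrary integrable function, so $\tilde a=a$. The pair $(a,u)$ is therefore allowed, and $\ip{w}{a(T)}$ equals the infimum. $\square$

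\medskip
The best strong-field pulse thus comes from maximizing the linear function $\mathrm{Re}\ip{w}{a(T)}$ over a convex set of $u$. This problem has no suboptimal local maxima. The speed limit at given $M$ and $E$ is the duration at which its value reaches one. For $E=\infty$, every shorter duration is excluded by a single path $p$ whose length in Eq.~(\ref{dual}) is less than one.

A resonant two-level atom provides a check. With $|p|$ as radius and $M\mu t$ as polar angle, Eq.~(\ref{dual}) asks for the distance in a plane from a point on the unit circle to a ray. The answer is $\sin(M\mu T)$ for $M\mu T\le\pi/2$, which is the area theorem with $A=2M\mu T$.

We turn to $N\ge2$ and construct exact $\pi$-pulses.

\medskip\noindent\textbf{Theorem 2.} \emph{(a) For every wavepacket $w$ and every}
\begin{equation}\label{main}
T\ge\frac{16\pi\kappa}{\gamma},
\end{equation}
\emph{each $\Psi_A$ is produced exactly by an explicit bounded field of duration $T$ and energy at most $160/(\mu_{\min}^2T)$.}

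\emph{(b) Complete transfer to the most weakly coupled level requires an energy of at least $\pi^2/(4\mu_{\min}^2T)$. For any two levels $j,k$, some superposition of them requires}
\begin{equation}\label{pair}
T\ge\frac{\pi}{2|\Delta_j-\Delta_k|}\Big(\frac{\mu_j}{\mu_k}+\frac{\mu_k}{\mu_j}\Big)
\end{equation}
\emph{at any intensity.}

\medskip
Neither bound in (a) contains $N$. By (b), the worst-case energy is optimal within a constant factor for every system. The worst-case time is always at least $\pi/\gamma$. It exceeds $\pi\kappa/(2\gamma)$ when the closest pair of levels has dipole ratio $\kappa$, so the order $\kappa/\gamma$ cannot be improved for any $N$.

\medskip\noindent\emph{Proof of (a).} The map $(a,u)(t)\mapsto(a^*,u^*)(T-t)$ preserves the differential equation in (\ref{L}). As in photon storage \cite{Gorshkov}, it is then enough to drive an arbitrary unit vector to zero. We do this in $n=\lceil\pi\kappa\rceil\le4\kappa$ stages of length $\tau=T/n\ge4\pi/\gamma$.

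Consider one stage, with time measured from its start. Let the initial vector be $x$, and write $\|x\|=\cos\alpha$ and $\rho=\sin\alpha$, with $0\le\alpha\le\pi/2$. Define
\begin{gather*}
\Phi u=-i\int_0^\tau u(t)\,e^{iDt}\mu\,dt,\qquad W=\Phi\Phi^\dagger,\\
y(t)=(\Phi^\dagger x)(t)=i\ip{\mu}{e^{-iDt}x}.
\end{gather*}
Here $W$ is an $N\times N$ matrix and $y$ is the free-induction signal of $x$.

We use the inequality of Montgomery and Vaughan \cite{MV}: for real frequencies separated by at least $\gamma$, the integral $\int_0^\tau|\sum_k c_ke^{-i\Delta_kt}|^2dt$ lies between $(\tau-2\pi/\gamma)\sum|c_k|^2$ and $(\tau+2\pi/\gamma)\sum|c_k|^2$. It gives
\begin{equation}\label{frame}
qB\le W\le B,
\end{equation}
with $B=(\tau+2\pi/\gamma)\mu_{\max}^2$ and $q=1/(3\kappa^2)$.

Since $e^{iDt}a(t)=x+\Phi(u1_{[0,t]})$ and $\|\Phi\|^2\le B$,
\[
\|a(t)\|^2\le\|x\|^2+2\,\mathrm{Re}\int_0^ty^*u\,dt'+B\int_0^t|u|^2dt' .
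\]
Put $Y(t)=B^{-1}\int_0^t|y|^2dt'$ and complete the square:
\begin{equation}\label{key}
1-\|a(t)\|^2\ge\rho^2+Y(t)-B\int_0^t|u+y/B|^2dt' .
\end{equation}
By Eq.~(\ref{frame}), $Y(\tau)\ge q\|x\|^2$.

In the first stage $\rho=0$. Choose
\begin{equation}\label{first}
u=-\varphi\,y/B,\qquad\varphi(t)=\min\{1,\,2Y(t)/Y(\tau)\}.
\end{equation}
Equation~(\ref{key}) gives
\[
1-\|a(t)\|^2\ge\int_0^t(2\varphi-\varphi^2)\,dY\ge\tfrac14\varphi(t)^2\,Y(\tau).
\]
This is positive for $t>0$, because $y$ is analytic and nonzero. The field satisfies
\begin{equation}\label{peak}
|\varepsilon|^2=\frac{|u|^2}{1-\|a\|^2}\le\frac{4|y|^2}{B^2Y(\tau)} ,
\end{equation}
so it is bounded and has energy at most $4/B$. At $t=\tau$ the integral above equals $\frac56Y(\tau)\ge\frac56q>1/(4\kappa^2)$. The stage therefore ends with $\alpha\ge\eta$, where $\eta=\arcsin[1/(2\kappa)]$.

In every later stage put $\xi=(1-W/B)x$ and choose
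\begin{equation}\label{later}
u=-y/B+v,\qquad v=-\nu\,\Phi^\dagger W^{-1}\xi ,
\end{equation}
where $\nu$ is the largest number in $[0,1]$ with $B\int|v|^2dt\le\frac34\rho^2$. Equation~(\ref{key}) then guarantees
\begin{equation}\label{floor}
1-\|a(t)\|^2\ge\tfrac14\rho^2+Y(t)>0 .
\end{equation}
The stage ends at $x'=(1-\nu)e^{-iD\tau}\xi$. If $\nu=1$, then $x'=0$ and all remaining stages have $u=0$. Otherwise
\[
\tfrac34\rho^2=\nu^2B\ip{\xi}{W^{-1}\xi}\le\nu^2\|\xi\|^2/q,
\]
so that $\nu\|\xi\|\ge\rho\sin\eta$. Also $\|\xi\|\le(1-q)\cos\alpha$, and $1-q\le1-\sin^2\eta\le\cos\eta$. Hence
\begin{equation}
\|x'\|=\|\xi\|-\nu\|\xi\|\le\cos(\alpha+\eta).
\end{equation}
As in amplitude amplification \cite{BHMT}, each stage advances the angle by at least $\eta$ until it reaches $\pi/2$. Since $n\eta\ge n/(2\kappa)\ge\pi/2$, the vector is exactly zero after $n$ stages.

It remains to add up the energy. In a later stage $|u|^2\le2\dot Y/B+2|v|^2$. By Eq.~(\ref{floor}) that stage costs at most
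\[
\frac2B\ln\Big(1+\frac{4Y(\tau)}{\rho^2}\Big)+\frac6B\le\frac2B\ln\frac{4\rho'^2}{\rho^2}+\frac6B ,
\]
where $\rho'$ is the value of $\rho$ at its end. The logarithms telescope, starting from $\rho\ge1/(2\kappa)$. Using $4\ln(2\kappa)\le8\kappa/e\le n$, the total is at most
\[
\frac{4+(n-1)(6+2\ln4)+4\ln(2\kappa)}{B}\le\frac{10n}{B}.
\]
With $B\ge\mu_{\max}^2T/n$ and $n\le4\kappa$, this is at most $160/(\mu_{\min}^2T)$.

Start this construction from $w^*$ and reverse it. The resulting trajectory ends at $w$ and has $\|a(t)\|<1$ for $t<T$. Equation~(\ref{inv}) gives a bounded field on $[0,T)$, which produces $w$ by continuity. For other $A$, apply Eq.~(\ref{inv}) to $-i\sin(A/2)(a,u)$ and adjust the constant phase. This does not increase $|\varepsilon(t)|$.

\medskip\noindent\emph{Proof of (b).} Equation~(\ref{S}) gives $d|a_k|/dt\le\mu_k|\varepsilon|\sqrt{1-|a_k|^2}$. Complete transfer to level $k$ thus needs $\mu_k\int|\varepsilon|dt\ge\pi/2$, and the Cauchy--Schwarz inequality gives the energy bound.

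The time bound is of Mandelstam--Tamm type \cite{MT}. Let $d$ be a dark unit vector, $\ip{d}{\mu}=0$. Put $\bar\Delta=\ip{d}{Dd}$ and $J=\|(D-\bar\Delta)d\|$. The field drops out of the equation for $c=e^{i\bar\Delta t}\ip{d}{a}$. As $(D-\bar\Delta)d$ is orthogonal to $d$, we get $|\dot c|\le J\sqrt{1-|c|^2}$, and so
\begin{equation}\label{dark}
JT\ge\arcsin|\ip{d}{a(T)}| .
\end{equation}
For $d\propto\mu_k|j\rangle-\mu_j|k\rangle$,
\begin{equation}\label{J}
J=\frac{\mu_j\mu_k\,|\Delta_j-\Delta_k|}{\mu_j^2+\mu_k^2},
\end{equation}
and the target $w=d$ gives Eq.~(\ref{pair}). $\square$

\medskip
The constants in Theorem 2 are conservative, as potassium shows. There $\gamma=2\pi\times1.73$~THz \cite{ZHM}, and we take the line strengths in the ratio $2:1$. Let each stage last one beat period, $\tau=2\pi/\gamma$. Then $W=\tau\,\mathrm{diag}(\mu_k^2)$, and Eq.~(\ref{frame}) holds with $B=\tau\mu_{\max}^2$ and $q=1/2$. The first stage leaves $\|x\|^2\le7/12$. In the second, the choice $\nu=1$ costs $B\int|v|^2dt\le\|x\|^2/2\le7/24$. This is below $\frac34\rho^2\ge\frac5{16}$, so two stages suffice.

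The field is also moderate. In the first stage $|y|^2\le2BY(\tau)/\tau$, and Eq.~(\ref{peak}) gives $\mu_{\max}|\varepsilon|\le\sqrt8/\tau$. In the second, $u=-\Phi^\dagger W^{-1}x$ obeys $\mu_{\max}|u|\le\sqrt3\|x\|/\tau$, while Eq.~(\ref{key}) gives $1-\|a\|^2\ge1/8$. Hence $\mu_{\max}|\varepsilon|\le\sqrt{14}/\tau<0.6\gamma$ throughout. Any $4p$ wavepacket can thus undergo an exact Rabi cycle with pulses of total length $2\tau=1.16$~ps. For comparison, the distorted oscillations of Ref.~\cite{ZHM} were driven by pulses about $0.5$~ps long, and its narrowband calculation corresponds to about $2.5$~ps.

Even unlimited intensity leaves a speed limit. Let $T_*(w)$ be the infimum of the durations for which $\sup_\varepsilon|\ip{w}{a(T)}|=1$. This supremum is the limit of Eq.~(\ref{dual}) as $M\to\infty$. It is nondecreasing in $T$, since the atom can wait in its ground state.

\medskip\noindent\textbf{Theorem 3.} \emph{(a) For every $T>T_*(w)$, a smooth field produces $w$ exactly.}

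\emph{(b) For $N=2$, with $d$ the dark state and $J$ given by Eq.~(\ref{J}),}
\begin{equation}\label{doublet}
T_*(w)=J^{-1}\arcsin|\ip{d}{w}| .
\end{equation}

\emph{(c) For equally spaced levels with period $T_r=2\pi/\gamma$, some wavepacket has $T_*\ge(1-16\kappa/N)T_r$. If the dipoles are equal, then}
\begin{equation}
1-\frac{16}{N}\le\frac{\sup_wT_*(w)}{T_r}\le1-\frac1N .
\end{equation}

\noindent\emph{Proof.} For (a), pick $T'<T$ at which the supremum is one, and put $\tau=T-T'$. For any $\delta>0$, some smooth field supported in $(\tau,T)$ takes $|g\rangle$ to within $\delta$ of $|w\rangle$. Propagate $|w\rangle$ backward through this field. By unitarity, the state found at time $\tau$ has an excited part $a_0$ with $\|a_0\|\le\delta$.

On $(0,\tau)$ take a smooth nonzero bump $h\ge0$ and the standard steering control
\[
u=h\,\Phi^\dagger(\Phi h\Phi^\dagger)^{-1}e^{iD\tau}a_0 .
\]
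The matrix is invertible because the exponentials $e^{-i\Delta_kt}$ are linearly independent. This control reaches $a_0$ along a trajectory of norm $O(\delta)$. For small $\delta$, Eq.~(\ref{inv}) turns it into a smooth field. With a suitable constant phase, that field prepares the required state at time $\tau$ up to a global phase. Joining the two fields and adjusting their common phase proves (a).

For upper bounds on $T_*$ we may let $u$ contain finitely many instantaneous kicks, provided $\|a\|\le1$ before and after each. A kick spread over a short time moves $a$ along a nearly straight segment, and the unit ball is convex. After rescaling by a factor that tends to one, Eq.~(\ref{inv}) applies, and the same end point is approached.

In (b), the lower bound is Eq.~(\ref{dark}). For the upper bound let $m=\mu/\|\mu\|$, and fix the sign of $d$ by $(D-\bar\Delta)d=Jm$. The trajectory
\[
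a(t)=e^{i\chi-i\bar\Delta t}\,[\,m\cos Jt-i\,d\sin Jt\,]
\]
satisfies the $d$ component of Eq.~(\ref{L}), and the $m$ component defines $u$. One kick starts it. At the time given by Eq.~(\ref{doublet}) its dark component equals that of $w$, for suitable $\chi$. A second kick then sets the $m$ component.

For the upper bound in (c), the vectors $m_j=e^{-iDjT_r/N}m$, $0\le j<N$, are orthonormal when the dipoles are equal. Add $\ip{m_j}{w}\,m$ by a kick at time $(N-1-j)T_r/N$. The final vector is $w$, and every intermediate $\|a\|^2$ is a partial sum of $\sum_j|\ip{m_j}{w}|^2=1$.

For the lower bound, choose the units and the carrier so that $\gamma=\|\mu\|=1$ and $\Delta_k=k-(N+1)/2$. Then $\mu_{\max}\le\kappa/\sqrt N$. We may assume $N>16\kappa$. Put $t_0=16\pi\kappa/N$ and $T=2\pi-2t_0$. Let $c_k=\sin[\pi k/(N+1)]$ for $1\le k\le N$, and $c_k=0$ otherwise. Consider the freely evolving unit vector
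\[
z_k(t)=\frac{c_k}{Z\mu_k}\,e^{-i\Delta_k(t+t_0)} .
\]
Since $\sum c_k^2=(N+1)/2$, the normalization obeys $1/Z\le\sqrt2\kappa/N$. Let $f=\ip{\mu}{z}$ and $w=z(T)$. The path $p=z-f\mu$ is dark, and $\dot p+iDp=-\dot f\mu-ifD\mu$. Equation~(\ref{id}) gives, for every field,
\begin{equation}\label{cert}
|\ip{w}{a(T)}|\le|f(T)|+\int_0^T\big(|\dot f|+\tfrac N2|f|\big)dt .
\end{equation}

Let $\nabla^2$ denote the second difference in $k$. Summing by parts twice, any finite sequence obeys
\[
\Big|\sum_kc_ke^{-iks}\Big|\le\frac{\sum_k|\nabla^2c_k|}{4\sin^2(s/2)}.
\]
For our sequence $\sum|\nabla^2c_k|=4\sin[\pi/(N+1)]$. From $\nabla^2(\Delta_kc_k)=\Delta_k\nabla^2c_k+c_{k+1}-c_{k-1}$ we get $\sum|\nabla^2(\Delta_kc_k)|\le2\pi+4$. With $s=t+t_0$, it follows that
\[
|f|\le\frac{\sqrt2\,\pi\kappa}{N^2\sin^2(s/2)},\qquad
|\dot f|+\tfrac N2|f|\le\frac{\sqrt2\,(\pi+1)\kappa}{N\sin^2(s/2)} .
\]
The integral of $\sin^{-2}(s/2)$ over $[t_0,2\pi-t_0]$ is $4\cot(t_0/2)\le8/t_0$. The integral in Eq.~(\ref{cert}) is therefore at most $\sqrt2(\pi+1)/(2\pi)<0.94$. Since $\sin(t_0/2)\ge t_0/\pi$, also $|f(T)|\le\sqrt2\pi/256<0.02$. The overlap never exceeds $0.96$, so $T_*(w)\ge T$. $\square$

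\medskip
For potassium $J=\sqrt2\gamma/3$, and the slowest wavepacket needs $\pi/(2J)=307$~fs. Wavepackets with equal populations need between $33$ and $273$~fs, depending on their relative phase.

The exact pulses above change shape with $A$, through Eq.~(\ref{inv}). Experimentally it is simpler to keep one waveform and scan its amplitude, as in Ref.~\cite{ZHM}. At unlimited intensity this restriction costs no time.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $T>T_*(w)$, let $A(s)$ be any real continuous function on $[0,S]$ with $A(0)=0$, and let $\delta>0$. There is one smooth waveform $F$ on $[0,T]$ such that, for every $s\in[0,S]$, the field $sF(t)$ produces a state within $\delta$ of $\Psi_{A(s)}$, up to a global phase. If $T<T_*(w)$ and $A(s)$ takes the value $\pi$, no such waveform exists for small $\delta$.}

\medskip\noindent\emph{Proof.} The last statement follows from the definition of $T_*$. For the first, we begin with a continuous family of fields. Let $(a,u)$ be the smooth trajectory of Theorem 3(a), and fix $\lambda<1$. Apply Eq.~(\ref{inv}) to $-i\lambda\sin[A(s)/2](a,u)$. The field is jointly continuous in $(s,t)$ and vanishes at $s=0$. The final ground amplitude is $r_se^{i\beta_s}$, with $\beta_s$ continuous, and $r_s\to|\cos[A(s)/2]|$ uniformly as $\lambda\to1$.

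Multiply the field by $e^{i(\beta_s+\vartheta_s)}$. Here $\vartheta_s$ is continuous, equals $0$ where $\cos[A(s)/2]\ge\delta/8$, and equals $\pi$ where $\cos[A(s)/2]\le-\delta/8$. Up to a global phase, the final state is
\[
r_se^{-i\vartheta_s}|g\rangle-i\lambda\sin[A(s)/2]\,|w\rangle .
\]
For $\lambda$ close to one it lies within $\delta/2$ of $\Psi_{A(s)}$ for all $s$.

The field couples through the Pauli operators $\sigma_x,\sigma_y$ on the span of $|g\rangle$ and $|m\rangle$. By time slicing, the propagator of this family is approximated, uniformly in $s$, by a finite product. Its factors are free evolutions of total length $T$ and rotations $e^{-i\theta(s)\sigma_{x,y}}$, with each $\theta$ continuous and $\theta(0)=0$.

To synthesize these rotations we use the argument of Li and Khaneja \cite{LiKhaneja}. Let $G$ be the closure, uniformly in $s$, of the group generated by $e^{-ics\sigma_x}$ and $e^{-ics\sigma_y}$ with real constants $c$. Consider the continuous Hermitian functions $H(s)$ such that $e^{-icH}\in G$ for all real $c$. By the Trotter and group-commutator formulas they form a closed real vector space, which is closed under $i[\cdot,\cdot]$. It contains $s\sigma_x$ and $s\sigma_y$, hence $s^2\sigma_z$, and hence $s^{2j+1}\sigma_{x,y}$ for all $j\ge0$. Odd polynomials are dense among continuous functions on $[0,S]$ that vanish at $0$. Thus every required rotation lies in $G$.

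We are left with finitely many factors $e^{-ics\sigma_{x,y}}$. Each is produced by $s$ times a fixed smooth pulse of length $t_1$, with error at most $\|D\|t_1$ for every $s$. We take the time for these pulses from the free evolutions. As $t_1\to0$ the added error vanishes, so the total can be kept below $\delta$. $\square$

\medskip
The choice $A(s)=s$ gives full-contrast oscillations with a fixed wavepacket phase over any finite number of periods. The choice $A(s)=\pi$ for $s\ge s_0>0$ gives transfer that is insensitive to intensity, with the same threshold time.

These results have limits. Theorem 4 is approximate and places no bound on the peak field. Pulses approaching $T_*$ may be strong and broad enough to involve levels outside the model. Theorem 1 accounts for limits on peak field and energy, but not for the finite bandwidth of a pulse shaper. Decay and ionization are omitted throughout.

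To summarize, the incomplete return and the intensity-dependent phase seen in Rabi oscillations with a wavepacket can both be eliminated by the choice of pulse shape. Exact oscillations with any wavepacket of any number of levels are possible in a time of order $\kappa/\gamma$, with an energy of optimal order. The shortest time at a given peak field and energy is fixed exactly by a convex problem. At unlimited intensity the same threshold applies, to any accuracy, when one waveform must serve a whole range of amplitudes.

\end{document}
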